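\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Clubs and the structure of KM-arcs of large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A KM-arc of type $t$ is a set of $q+t$ points of $\PG(2,q)$, $q=2^h$, meeting every line in $0$, $2$ or $t$ points. Translation KM-arcs are described by clubs, but little is known about KM-arcs when no symmetry is assumed. In this paper, we fix $d$ and study all KM-arcs of type $q/2^d$. We prove that they belong to finitely many algebraic families, defined over $\F_2$ and independent of $q$, and that within a family an arc is determined up to a homology by its $t$-secants. It follows that, with finitely many exceptions, such an arc exists if and only if $h$ is a multiple of one of finitely many integers depending on $d$. When $h$ has no prime divisor that is small in terms of $d$, we prove the property conjectured by Vandendriessche: every $t$-secant carries a club. We also characterize, for all $q$ and $t$, the KM-arcs constructed by G\'acs and Weiner.
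\end{abstract}

\maketitle

\section{Introduction}

An $i$-\emph{club} is a linear set with one point of weight $i$, its \emph{head}, and all other points of weight one. Clubs appeared in the work of Fancsali and Sziklai \cite{FS}. They have been studied on the projective line in \cite{DV16,NPSZ}, and in projective spaces by Mannaert, Santonastaso and Zullo \cite{MSZ}. Much of the interest in them comes from the following generalization of hyperovals, due to Korchm\'aros and Mazzocca \cite{KM}.

A \emph{KM-arc of type $t$} in $\PG(2,q)$ is a set of $q+t$ points meeting every line in $0$, $2$ or $t$ points. If $2<t<q$, then $q=2^h$ and $t=q/2^d$ for some $h$ and $d$, and the $t$-secants pass through a common point, the \emph{nucleus} \cite{KM,GW}. Clubs enter the theory in two ways. First, De Boeck and Van de Voorde \cite{DV16} proved that the translation KM-arcs of type $2^i$ are exactly those obtained from $i$-clubs of rank $h$ in $\PG(1,2^h)$. Second, Vandendriessche conjectured that the points of any KM-arc on a $t$-secant, together with the nucleus, form an $\F_2$-linear set; see \cite{V11,DV16,DV19}. This happens when these points form a coset of an additive subgroup, and the linear set is then a club. The property is known for elation KM-arcs \cite{DV19}, for the arcs of type $q/4$ constructed in \cite{DV16}, and for $q\leq 32$ \cite{V17}. For an arbitrary KM-arc, G\'acs and Weiner \cite{GW} proved that the points on a $t$-secant form a Vandermonde set, which is a weaker property.

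The two main questions about KM-arcs are for which $q$ and $t$ they exist, and how they can be classified \cite{DV16,DV19,NPSZ}. Arcs of type $2^{h-d}$ exist when $d$ or $d+1$ divides $h$ \cite{KM,GW}, when $d\leq 3$ \cite{V11,DV16,DV19}, when $d=4$ and $6$ or $7$ divides $h$ \cite{DV19}, and when $h\leq 6$ \cite{V17}. For $d\geq 3$ and large $q$, the structural results we know of, beyond those of \cite{KM,GW}, assume a transitive group of elations. The aim of this paper is to treat these questions for every fixed $d$, with no assumption on the collineation group.

In Section \ref{sec:prel}, we collect what we need on KM-arcs and Boolean functions. In Section \ref{sec:gen}, we encode a KM-arc by $2^d+1$ Boolean functions and bound their degrees. Section \ref{sec:bound} contains the key step. We bound the spectral norms of these functions, and deduce that the points on each $t$-secant form a union of cosets of a subgroup whose index is bounded in terms of $d$ alone (Theorem \ref{th:bounded}). In Section \ref{sec:clubs}, we prove that every $t$-secant carries a club, provided that $h$ has no prime divisor below an explicit constant $C(d)$ (Theorem \ref{th:linear}). In Section \ref{sec:GW}, we show that a KM-arc comes from the construction of G\'acs and Weiner if and only if its $t$-secants lie in a proper subpencil (Theorem \ref{th:descent}). Section \ref{sec:families} contains our main results:
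\begin{itemize}
\item the KM-arcs of type $q/2^d$ fall into finitely many algebraic families independent of $q$, and on given $t$-secants each family contains at most one arc up to a homology (Theorem \ref{th:families});
\item there is a finite set $E_d$ of positive integers such that, for all large $h$, a KM-arc of type $2^{h-d}$ exists in $\PG(2,2^h)$ if and only if some element of $E_d$ divides $h$ (Theorem \ref{th:periodic}).
\end{itemize}
We do not determine $E_d$ for $d\geq 4$. Thus we describe the form of the answer to the existence question, but we do not settle the question itself. We return to this in the last section.

\section{Preliminaries}\label{sec:prel}

Throughout the paper,
\[ q=2^h,\qquad s=2^d,\qquad t=q/s,\qquad 1\leq d\leq h-2. \]
We write $\Tr$ for the absolute trace of $\fq$ and $\Tr_{q/Q}$ for the trace onto a subfield $\F_Q$.

\subsection{Clubs and KM-arcs}

An $\F_2$-subspace $U$ of $\fq^3$ defines the \emph{linear set} $L_U=\{\la u\ra_{\fq}\colon u\in U\setminus\{0\}\}$ of \emph{rank} $\dim_{\F_2}U$. The \emph{weight} of a point $\la u\ra_{\fq}$ is $\dim_{\F_2}(U\cap\la u\ra_{\fq})$.

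\begin{theorem}(see \cite[Proposition 2.1]{KM} and \cite[Theorem 2.5]{GW})\label{th:nucleus}
A KM-arc of type $t$ in $\PG(2,q)$, with $2<t<q$, has exactly $q/t+1$ $t$-secants, and they are concurrent.
\end{theorem}

Each point of the arc lies on exactly one $t$-secant, as one sees by counting the other points along the lines through it. So the nucleus is not on the arc, and the $t$-secants partition the arc. We always take the nucleus to be $N=\la(0,0,1)\ra_{\fq}$. A KM-arc of type $t$ then has the form
\begin{equation}\label{eq:K}
\K=\bigcup_{j=0}^{s}\{\la(P_j,z)\ra_{\fq}\colon z\in S_j\},
\end{equation}
where $P_0,\ldots,P_s\in\fq^2$ are pairwise linearly independent and each $S_j\subseteq\fq$ has size $t$.

\begin{remark}\label{rem:club}
Suppose that $S_j=z_0+H$ for an additive subgroup $H$, and let
\[ U=\la(P_j,z_0)\ra_{\F_2}\oplus\{(0,0,z)\colon z\in H\}. \]
The linear set $L_U$ consists of $N$ and the points of $\K$ on the $j$-th $t$-secant. It is an $(h-d)$-club of rank $h-d+1$ with head $N$.
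\end{remark}

We recall the construction of G\'acs and Weiner, written in terms of the trace. It includes the original examples of \cite{KM}.

\begin{construction}(see \cite[Construction 3.4]{GW})\label{con:GW}
Let $\F_Q$ be a proper subfield of $\fq$. In $\PG(2,Q)$, take an oval with nucleus $N$, a hyperoval not containing $N$, or a KM-arc with nucleus $N$. Write it as in \eqref{eq:K}, with $P_j\in\F_Q^2$ and sets $S'_j\subseteq\F_Q$. For any $\mu\in\fq^*$, the same vectors $P_j$ and the sets
\[ S_j=\{z\in\fq\colon \Tr_{q/Q}(\mu z)\in S'_j\} \]
define a KM-arc in $\PG(2,q)$.
\end{construction}

\subsection{Boolean functions}

Let $V$ be a finite $\F_2$-vector space. The \emph{degree} of $f\colon V\to\{0,1\}$ is the degree of the multilinear polynomial over $\F_2$ representing $f$. A \emph{period} of $f$ is a vector $v$ with $f(z+v)=f(z)$ for all $z$. The \emph{spectral norm} $\|F\|$ of $F\colon V\to\mathbb{R}$ is the sum of the absolute values of the coefficients in the expansion of $F$ in characters of $V$. It does not increase when $F$ is restricted to an affine subspace.

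When $V=\fq$, we put $\chi(z)=(-1)^{\Tr(z)}$ and write $f(z)=\sum_{\xi\in\fq}\widehat f(\xi)\chi(\xi z)$. We denote by $W(f)$ the $\F_2$-span of $\{\xi\colon\widehat f(\xi)\neq0\}$. The group of periods of $f$ is the orthogonal complement of $W(f)$ with respect to the trace form. Viewed as a function into $\fq$, $f$ also has a unique expansion
\[ f(z)=\sum_{I\subseteq\{0,\ldots,h-1\}}c_Iz^I,\qquad\text{where } z^I=\prod_{i\in I}z^{2^i}\text{ and }c_I\in\fq. \]
Its degree is the largest size of a set $I$ with $c_I\neq0$.

We use two known results. The first describes the minimum weight codewords of Reed--Muller codes.

\begin{theorem}(see \cite[Chapter 13]{MS})\label{th:RM}
If $f\colon V\to\{0,1\}$ has degree at most $d$ and its support has size $|V|/2^d$, then its support is an affine subspace.
\end{theorem}

\begin{theorem}(see \cite[Theorem 1.1]{STV})\label{th:STV}
If $F\colon V\to\{1,-1\}$ satisfies $\|F\|\leq A$, then $F$ is constant on an affine subspace of codimension at most $A^2$.
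\end{theorem}

The following consequence is a form of the degree reduction argument of Tsang, Wong, Xie and Zhang \cite{TWXZ}. We include the proof for completeness.

\begin{lemma}\label{lem:periods}
Let $M$ be a positive integer. If $f\colon V\to\{0,1\}$ has degree at most $D$ and $\|(-1)^f\|^2\leq M$, then its group of periods has codimension at most $2^{MD}-1$.
\end{lemma}
\begin{proof}
We use induction on $D$, the case $D=0$ being clear. By Theorem \ref{th:STV}, $f$ is constant on a coset $v_0+V_0$ of a subspace $V_0$ of codimension at most $M$. For any $v\in V$, the function $w\mapsto f(v+w)+f(v_0+w)$, taken modulo $2$, has degree at most $D-1$. Hence the restriction of $f$ to each coset of $V_0$ has degree at most $D-1$, and it satisfies the same bound on the norm.

By induction, each of these at most $2^M$ restrictions is invariant under a subspace of codimension at most $2^{M(D-1)}-1$ in $V_0$. The intersection of these subspaces consists of periods of $f$. Its codimension in $V$ is at most $M+2^M(2^{M(D-1)}-1)\leq 2^{MD}-1$.
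\end{proof}

\section{Generalities on KM-arcs}\label{sec:gen}

In this section, we turn the definition of a KM-arc into a functional equation. From now on, $f_j$ denotes the characteristic function of the set $S_j$ in \eqref{eq:K}.

\begin{proposition}\label{prop:equation}
A set $\K$ of the form \eqref{eq:K} is a KM-arc of type $t$ if and only if
\begin{equation}\label{eq:main}
\sum_{j=0}^s f_j(w\cdot P_j)\in\{0,2\}\qquad\text{for all } w\in\fq^2,
\end{equation}
where the sum is computed in $\Z$.
\end{proposition}
\begin{proof}
We have $|\K|=(s+1)t=q+t$, and every line through $N$ meets $\K$ in $0$ or $t$ points. The other lines have equations $X_2=w_0X_0+w_1X_1$, and the sum in \eqref{eq:main} counts the points of $\K$ on such a line. So \eqref{eq:main} is sufficient. It is necessary because, by Theorem \ref{th:nucleus}, there are no $t$-secants other than the $s+1$ through $N$.
\end{proof}

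Since $s+1\leq q$, we may choose coordinates so that $X_0=0$ is not a $t$-secant. Except in Section \ref{sec:GW}, we therefore assume that $P_j=(1,a_j)$, with $a_0,\ldots,a_s\in\fq$ distinct. Then \eqref{eq:main} reads
\begin{equation}\label{eq:affine}
\sum_{j=0}^s f_j(y+a_jx)\in\{0,2\}\qquad\text{for all } x,y\in\fq.
\end{equation}

Write $f_j(z)=\sum_Ic_{j,I}z^I$. The next lemma only uses that $\K$ meets every line in an even number of points, that is, that $\K$ supports a word of the dual code of the plane. This point of view was already used in \cite{V11}.

\begin{lemma}\label{lem:relation}
Let $\K$ be a KM-arc of type $t$. For all $J\subseteq I\subseteq\{0,\ldots,h-1\}$, we have
\[ \sum_{j=0}^s c_{j,I}\,a_j^J=0. \]
\end{lemma}
\begin{proof}
By \eqref{eq:affine}, the polynomial
\[ \sum_{j=0}^s\sum_I c_{j,I}(Y+a_jX)^I=\sum_I\sum_{J\subseteq I}\Big(\sum_{j=0}^sc_{j,I}\,a_j^J\Big)X^JY^{I\setminus J} \]
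vanishes on $\fq^2$. It has degree less than $q$ in each variable, so it is zero. Distinct pairs $(I,J)$ give distinct monomials, and the assertion follows.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $\K$ be a KM-arc of type $t$. Each $f_j$ has degree at most $s-1$.
\end{corollary}
\begin{proof}
Fix $j$ and let $|I|\geq s$. Choose distinct elements $i_k\in I$, one for each $k\neq j$. The function $p(a)=\prod_{k\neq j}(a^{2^{i_k}}+a_k^{2^{i_k}})$ is a linear combination of the functions $a^J$ with $J\subseteq I$. Lemma \ref{lem:relation} gives $0=\sum_kc_{k,I}\,p(a_k)=c_{j,I}\,p(a_j)$. As $p(a_j)\neq0$, we get $c_{j,I}=0$.
\end{proof}

\section{Bounds on the index of the period groups}\label{sec:bound}

A bound on the degree alone does not force a function to have periods. We now use \eqref{eq:affine} over the integers to bound the spectral norm as well.

\begin{proposition}\label{prop:norm}
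Let $\K$ be a KM-arc of type $t$. We have $\|1-f_j\|\leq s-1$ for every $j$.
\end{proposition}
\begin{proof}
By symmetry, we may take $j=0$. Put $b_k=a_k+a_0\neq0$ for $k\in\{1,\ldots,s\}$. For a fixed $z\in\fq$, consider
\[ m(x)=\sum_{k=1}^sf_k(z+b_kx). \]
Taking $y=z+a_0x$ in \eqref{eq:affine}, we get $f_0(z)+m(x)\in\{0,2\}$ for all $x$. If $f_0(z)=1$, then $m(x)(m(x)-1)=0$ for all $x$. If $f_0(z)=0$, then $m(x)(m(x)-1)=m(x)$ for all $x$, and the mean of $m$ is $st/q=1$. Since $m(x)(m(x)-1)$ is the sum of $f_k(z+b_kx)f_l(z+b_lx)$ over the ordered pairs $k\neq l$ in $\{1,\ldots,s\}$, in both cases we obtain
\[ 1-f_0(z)=\sum_{k\neq l}G_{kl}(z),\qquad\text{where } G_{kl}(z)=\frac1q\sum_{x\in\fq}f_k(z+b_kx)f_l(z+b_lx). \]
Expanding $f_k$ and $f_l$ in characters and summing over $x$, we find
\[ G_{kl}(z)=\sum_{\eta\in\fq}\widehat{f_k}(\eta/b_k)\,\widehat{f_l}(\eta/b_l)\,\chi\big(\eta(b_k^{-1}+b_l^{-1})z\big). \]
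By Parseval's identity, $\sum_\xi\widehat{f_k}(\xi)^2=1/s$ for every $k$. The Cauchy--Schwarz inequality gives $\|G_{kl}\|\leq1/s$. There are $s(s-1)$ pairs $(k,l)$, so $\|1-f_0\|\leq s-1$.
\end{proof}

For the rest of the paper, we put
\[ n(d)=2^{4s^3}. \]

\begin{theorem}\label{th:bounded}
Let $\K$ be a KM-arc of type $q/2^d$ in $\PG(2,q)$. For every $j$, we have $\dim_{\F_2}W(f_j)\leq n(d)$. Equivalently, $S_j$ is a union of cosets of an additive subgroup of $\fq$ of index at most $2^{n(d)}$.
\end{theorem}
\begin{proof}
Since $(-1)^{f_j}=2(1-f_j)-1$, Proposition \ref{prop:norm} gives $\|(-1)^{f_j}\|\leq2s-1$. By Corollary \ref{cor:degree}, we can apply Lemma \ref{lem:periods} with $M=4s^2$ and $D=s-1$.
\end{proof}

In particular, a KM-arc of large type always has a large collineation group.

\begin{corollary}\label{cor:elations}
In the group of the $q^2$ elations with centre $N$, the stabilizer of a KM-arc of type $q/2^d$ has index at most $2^{(s+1)n(d)}$.
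\end{corollary}
\begin{proof}
These elations are the maps $(X_0,X_1,X_2)\mapsto(X_0,X_1,X_2+yX_0+xX_1)$. Such a map stabilizes $\K$ whenever $y+a_jx$ is a period of $f_j$ for every $j$. By Theorem \ref{th:bounded}, this imposes at most $(s+1)n(d)$ linear conditions over $\F_2$ on $(x,y)$.
\end{proof}

\section{Clubs on the $t$-secants}\label{sec:clubs}

By Theorem \ref{th:RM}, the set $S_j$ is a coset of a subgroup as soon as $f_j$ has degree at most $d$. If $I$ contains $d+1$ consecutive integers, then Lemma \ref{lem:relation} includes a Vandermonde system, and so $c_{j,I}=0$. In this section we extend this conclusion to every $I$ with $|I|>d$, when $h$ has no small prime divisors.

We call a function $g\colon\Z\to\fq$ an \emph{$r$-sequence} if
\[ g(i)=\sum_{k=1}^r\gamma_ke_k^{2^i}\qquad\text{for some }\gamma_k,e_k\in\fq. \]
For $r\geq2$, let $\mathrm{w}(r)$ be the van der Waerden number \cite{vdW}. This is the least integer such that every colouring of $\{1,\ldots,\mathrm{w}(r)\}$ with two colours contains a monochromatic arithmetic progression with $r$ terms.

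\begin{lemma}\label{lem:onevariable}
Suppose that $h$ has no prime divisor smaller than $\mathrm{w}(r)$. If $g$ and $g'$ are $r$-sequences and neither is identically zero, then $g(i)g'(i)\neq0$ for some $i$.
\end{lemma}
\begin{proof}
Suppose that $gg'=0$, and colour $i$ according to whether $g(i)$ vanishes. Then one of the two sequences, say $g$, vanishes at $i_0,i_0+u,\ldots,i_0+(r-1)u$ for some $i_0$ and some $u$ with $0<u<\mathrm{w}(r)$. By hypothesis $\gcd(u,h)=1$, so the automorphism $\sigma\colon z\mapsto z^{2^u}$ of $\fq$ has fixed field $\F_2$.

Since $e\mapsto e^{2^i}$ is additive, we can write $g(i)=\sum_{k=1}^{r'}\gamma_ke_k^{2^i}$ with $r'\leq r$ and with $e_1,\ldots,e_{r'}$ linearly independent over $\F_2$. The Moore matrix with entries $\sigma^l(e_k^{2^{i_0}})$, for $0\leq l<r'$ and $1\leq k\leq r'$, is then invertible. So all the $\gamma_k$ are zero, a contradiction.
\end{proof}

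\begin{lemma}\label{lem:several}
Suppose that $h$ has no prime divisor smaller than $\mathrm{w}(r)$. Let $g,g'\colon\Z^D\to\fq$ be $r$-sequences in each variable when the other variables are fixed. If neither is identically zero, then $gg'$ is not identically zero.
\end{lemma}
\begin{proof}
Choose $\mathbf{i},\mathbf{i}'\in\Z^D$ with $g(\mathbf{i})\neq0$ and $g'(\mathbf{i}')\neq0$. By Lemma \ref{lem:onevariable}, we can replace the first coordinates of $\mathbf{i}$ and $\mathbf{i}'$ by a common value while keeping both inequalities. Doing the same for each remaining coordinate, we reach $\mathbf{i}=\mathbf{i}'$.
\end{proof}

We can now prove the main result of this section. Put $C(d)=\mathrm{w}(n(d))$.

\begin{theorem}\label{th:linear}
Suppose that $h$ has no prime divisor smaller than $C(d)$, and let $\K$ be a KM-arc of type $t=2^{h-d}$ in $\PG(2,2^h)$. Then every $S_j$ is a coset of an additive subgroup. Hence the points of $\K$ on any $t$-secant, together with the nucleus, form an $(h-d)$-club of rank $h-d+1$ whose head is the nucleus.
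\end{theorem}
\begin{proof}
By Theorem \ref{th:RM} and Remark \ref{rem:club}, it is enough to show that every $f_j$ has degree at most $d$. Suppose that one of them, say $f_0$, has degree $D\geq d+1$. We define two functions of $\mathbf{i}=(i_0,\ldots,i_{D-1})\in\Z^D$.

\textbf{Step 1:} the coefficients of top degree.\\
Let $\xi_1,\ldots,\xi_n$ be a basis of $W(f_0)$. By Theorem \ref{th:bounded}, $n\leq n(d)$. We can write
\[ f_0(z)=\sum_{A\subseteq\{1,\ldots,n\}}\varphi_A\prod_{k\in A}\Tr(\xi_kz),\qquad\varphi_A\in\F_2. \]
The linear forms $\Tr(\xi_kz)$ are independent, so $\varphi_A=0$ when $|A|>D$. Define
\[ g(\mathbf{i})=\sum_{|A|=D}\varphi_A\det\big(\xi_k^{2^{i_b}}\big)_{k\in A,\ 0\leq b<D}. \]
This is an $n(d)$-sequence in each variable, and it vanishes when two of the $i_b$ are congruent modulo $h$.

Suppose that the $i_b$ are distinct modulo $h$, and let $I\subseteq\{0,\ldots,h-1\}$ be the set of their residues. Expand the traces in the formula for $f_0$. A product of fewer than $D$ factors $z^{2^i}$ reduces to some $z^J$ with $|J|<D$. The same holds for a product of $D$ factors of which two coincide. Since permanents and determinants agree in characteristic $2$, we obtain $g(\mathbf{i})=c_{0,I}$. In particular, $g$ is not identically zero.

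\textbf{Step 2:} a determinant.\\
For $\alpha\in\{0,\ldots,s\}$, write $\alpha=\sum_{b\in B(\alpha)}2^b$. Then $B(\alpha)\subseteq\{0,\ldots,d\}\subseteq\{0,\ldots,D-1\}$. Define
\[ \Delta(\mathbf{i})=\det\Big(\prod_{b\in B(\alpha)}a_j^{2^{i_b}}\Big)_{0\leq j,\alpha\leq s}. \]
When $i_b=b$ for all $b$, this is the Vandermonde determinant of $a_0,\ldots,a_s$, so it is not zero. As a function of a single variable $i_b$, it is a linear combination of the functions $(\prod_{j\in R}a_j)^{2^{i_b}}$ with $R\subseteq\{0,\ldots,s\}$. Since $2^{s+1}\leq n(d)$, it is an $n(d)$-sequence in each variable.

\textbf{Step 3:} conclusion.\\
By Lemma \ref{lem:several}, there is an $\mathbf{i}$ with $g(\mathbf{i})\neq0$ and $\Delta(\mathbf{i})\neq0$. The $i_b$ are then distinct modulo $h$. Let $I$ be the set of their residues. Each column of the matrix defining $\Delta(\mathbf{i})$ has the form $(a_j^J)_j$ with $J\subseteq I$. By Lemma \ref{lem:relation}, the vector $(c_{0,I},\ldots,c_{s,I})$ is orthogonal to all the columns of this invertible matrix, so it is zero. This contradicts $c_{0,I}=g(\mathbf{i})\neq0$.
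\end{proof}

\begin{remark}
The theorem applies to every prime $h\geq C(d)$. For $d\leq3$, KM-arcs exist in all of these planes. For $d\geq4$ none is known there, and the theorem says that any example must be built from $2^d+1$ clubs with a common head.
\end{remark}

\section{Characterization of the arcs of G\'acs and Weiner}\label{sec:GW}

We say that the $t$-secants \emph{lie in a subpencil of order $Q$} if $\F_Q$ is a subfield of $\fq$ and coordinates can be chosen so that $P_j\in\F_Q^2$ for all $j$. The arcs of Construction \ref{con:GW} have this property. We now prove the converse, with no restriction on $d$ or on the divisors of $h$.

\begin{theorem}\label{th:descent}
Let $\K$ be a KM-arc of type $t$ as in \eqref{eq:K}, and suppose that $P_j\in\F_Q^2$ for all $j$, where $\F_Q$ is a proper subfield of $\fq$. Then there is $\mu\in\fq^*$ such that $W(f_j)\subseteq\mu\F_Q$ for every $j$, and $\K$ arises from Construction \ref{con:GW}.
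\end{theorem}
\begin{proof}
Fix $v\in\fq^*$. For $z\in\fq$ and $w\in\fq^2$, put
\[ \rho_j(z)=\frac1Q\sum_{\lambda\in\F_Q}f_j(z+\lambda v),\qquad r_j(w)=\rho_j(w\cdot P_j). \]
Note that $r_j$ is constant on the cosets of $v\F_Q^2$.

\textbf{Step 1:} the nonzero values of the $\rho_j$ are all equal.\\
Suppose that $r_j(w)\neq0$. Choose $w'\in w+v\F_Q^2$ with $w'\cdot P_j\in S_j$, and a nonzero $u\in\F_Q^2$ with $u\cdot P_j=0$. By \eqref{eq:main}, for every $\lambda\in\F_Q$ we have
\[ \sum_{k\neq j}f_k\big((w'+\lambda vu)\cdot P_k\big)=1. \]
Since $u\cdot P_k\in\F_Q^*$ for $k\neq j$, averaging over $\lambda$ gives $\sum_{k\neq j}r_k(w)=1$. Thus every nonzero $r_j(w)$ equals $\sum_kr_k(w)-1$. So either all the $r_j(w)$ vanish, or exactly $\nu+1$ of them are nonzero and equal to $1/\nu$, for some $\nu\in\{1,\ldots,s\}$. As $Qr_j(w)$ is an integer, $\nu$ is a power of $2$.

For $j\neq k$, the pair $(w\cdot P_j,w\cdot P_k)$ takes every value in $\fq^2$. Hence every nonzero value of $\rho_j$ equals every nonzero value of $\rho_k$, and $\nu$ does not depend on $w$.

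\textbf{Step 2:} $\nu\in\{1,s\}$.\\
The mean of $\rho_j$ is $1/s$, so $\rho_j$ is nonzero on exactly $q\nu/s$ elements. Suppose that $\nu<s$, and choose $z$ with $\rho_0(z)=0$. We count the pairs $(w,k)$ with $w\cdot P_0=z$ and $r_k(w)\neq0$. For each $k\neq0$, the value $w\cdot P_k$ runs once through $\fq$, so there are $q\nu$ pairs. On the other hand, each $w$ occurs in $0$ or $\nu+1$ pairs. Hence $\nu+1$ divides $q\nu$, which is a power of $2$. As $\nu$ is a power of $2$ as well, $\nu=1$.

\textbf{Step 3:} conclusion.\\
If $\nu=s$, then every $\rho_j$ is constant. If $\nu=1$, then $\rho_j=f_j$ for every $j$. Let
\[ \Xi=\{\xi\in\fq^*\colon\widehat{f_j}(\xi)\neq0\text{ for some }j\},\qquad H_v=\{\xi\in\fq\colon\Tr_{q/Q}(\xi v)=0\}. \]
The function $\widehat{\rho_j}$ agrees with $\widehat{f_j}$ on $H_v$ and vanishes elsewhere. So $\Xi$ is disjoint from $H_v$ in the first case, and is contained in $H_v$ in the second.

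Every $\F_Q$-hyperplane of $\fq$ has the form $H_v$. If $\Xi$ contained two elements that are linearly independent over $\F_Q$, some hyperplane would contain exactly one of them. Therefore $\Xi\subseteq\mu\F_Q$ for some $\mu\in\fq^*$.

It follows that $f_j(z)=f'_j(\Tr_{q/Q}(\mu z))$, where $f'_j$ is the characteristic function of a set $S'_j\subseteq\F_Q$ of size $Q/s$. Since $\Tr_{q/Q}(\mu\,w\cdot P_j)=\Tr_{q/Q}(\mu w)\cdot P_j$, the functions $f'_j$ satisfy \eqref{eq:main} over $\F_Q$. They define an oval with nucleus $N$ if $Q=s$, a hyperoval not containing $N$ if $Q=2s$, and a KM-arc with nucleus $N$ otherwise.
\end{proof}

\section{The families of KM-arcs of type $q/2^d$}\label{sec:families}

In this section, we use Theorem \ref{th:bounded} to separate a KM-arc into a combinatorial part, which ranges over a finite set, and an algebraic part.

\subsection{Patterns}

A \emph{$d$-pattern} $\Pat$ consists of integers $n_0,\ldots,n_s\leq n(d)$, functions $\varphi_j\colon\F_2^{n_j}\to\{0,1\}$, and a subspace $R$ of $\F_2^{n_0}\oplus\cdots\oplus\F_2^{n_s}$, such that
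\begin{itemize}
\item[(i)] each $\varphi_j$ has mean $1/s$ and has no nonzero period;
\item[(ii)] $\sum_j\varphi_j(v_j)\in\{0,2\}$ for every $(v_0,\ldots,v_s)\in R^\perp$, where $\perp$ refers to the standard inner product.
\end{itemize}
The number $p(d)$ of $d$-patterns is finite and does not depend on $q$.

With $\Pat$ we associate the locally closed set $V_\Pat$, defined over $\F_2$, of all tuples $(a,\xi)=((a_j),(\xi_{jk}))$, with $0\leq j\leq s$ and $1\leq k\leq n_j$, such that
\begin{itemize}
\item[(a)] the $a_j$ are distinct;
\item[(b)] for each $j$, the elements $\xi_{j1},\ldots,\xi_{jn_j}$ are linearly independent over $\F_2$;
\item[(c)] $\sum_{j,k}r_{jk}\xi_{jk}=\sum_{j,k}r_{jk}a_j\xi_{jk}=0$ for every $r\in R$.
\end{itemize}
Conditions (a) and (b) amount to finitely many inequations with coefficients in $\F_2$. For $(a,\xi)\in V_\Pat(\fq)$, let $\K_\Pat(a,\xi)$ be the set \eqref{eq:K} given by $P_j=(1,a_j)$ and
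\begin{equation}\label{eq:fj}
f_j(z)=\varphi_j\big(\Tr(\xi_{j1}z),\ldots,\Tr(\xi_{jn_j}z)\big).
\end{equation}

\begin{theorem}\label{th:families}
Let $q=2^h$ with $h\geq d+2$.
\begin{itemize}
\item[(1)] For every $d$-pattern $\Pat$ and every $(a,\xi)\in V_\Pat(\fq)$, the set $\K_\Pat(a,\xi)$ is a KM-arc of type $q/2^d$.
\item[(2)] Every KM-arc of type $q/2^d$ with $P_j=(1,a_j)$ equals $\K_\Pat(a,\xi)$ for some $\Pat$ and $\xi$. So, up to a projectivity, every KM-arc of this type arises in this way.
\item[(3)] If $(a,\xi)$ and $(a,\xi')$ both lie in $V_\Pat(\fq)$, then $\xi'=\lambda\xi$ for some $\lambda\in\fq^*$. The two arcs then differ by a homology with centre $N$.
\end{itemize}
\end{theorem}
\begin{proof}
For any tuple $(a,\xi)$ over $\fq$, consider the $\F_2$-linear map
\[ \Lambda\colon\fq^2\to\F_2^{n_0}\oplus\cdots\oplus\F_2^{n_s},\qquad(x,y)\mapsto\big(\Tr(\xi_{jk}(y+a_jx))\big)_{j,k}. \]
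The trace form is non-degenerate. So a vector $r$ is orthogonal to the image of $\Lambda$ if and only if it satisfies the two equations in (c).

(1) By (b) and (i), each function in \eqref{eq:fj} has a support of size $q/s$. By (c), the image of $\Lambda$ is contained in $R^\perp$. Then (ii) gives \eqref{eq:affine}, and Proposition \ref{prop:equation} applies.

(2) Let $\xi_{j1},\ldots,\xi_{jn_j}$ be a basis of $W(f_j)$. By Theorem \ref{th:bounded}, $n_j\leq n(d)$. There is a unique function $\varphi_j$ for which \eqref{eq:fj} holds, and it satisfies (i). Let $R$ be the orthogonal complement of the image of $\Lambda$. Then (c) holds, and (ii) is a restatement of \eqref{eq:affine}.

(3) Choose $\theta\in\F_{q^2}\setminus\fq$ and put $\xi''=\xi+\theta\xi'$. The equations in (c) are linear in $\xi$, so $(a,\xi'')$ satisfies them. It also satisfies (b), because $1$ and $\theta$ are linearly independent over $\fq$. By (1), the point $(a,\xi'')$ defines a KM-arc in $\PG(2,q^2)$, and its $t$-secants lie in a subpencil of order $q$.

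Let $f''_j$ be the functions of this arc. As $\varphi_j$ has no nonzero period, $W(f''_j)$ is the $\F_2$-span of the $\xi''_{jk}$. By Theorem \ref{th:descent}, there are $\mu\in\F_{q^2}^*$ and $c_{jk}\in\fq$ with $\xi''_{jk}=\mu c_{jk}$ for all $j,k$. Writing $\mu=\mu_1+\theta\mu_2$ with $\mu_1,\mu_2\in\fq$, we get $\xi=\mu_1c$ and $\xi'=\mu_2c$. Both $\xi$ and $\xi'$ are nonzero, so $\xi'=\lambda\xi$ with $\lambda=\mu_2/\mu_1$. The homology $(X_0,X_1,X_2)\mapsto(X_0,X_1,\lambda X_2)$ maps $\K_\Pat(a,\xi')$ onto $\K_\Pat(a,\xi)$.
\end{proof}

\begin{corollary}\label{cor:count}
At most $p(d)(q-1)$ KM-arcs of type $q/2^d$ have a given set of $2^d+1$ concurrent lines as their $t$-secants. They form at most $p(d)$ classes under projectivities. In total, $\PG(2,q)$ contains at most $p(d)\,q^{2^d-2}$ inequivalent KM-arcs of this type.
\end{corollary}
\begin{proof}
The first two assertions follow from parts (2) and (3) of Theorem \ref{th:families}. For the last one, a projectivity maps three of the $t$-secants to three fixed concurrent lines. There remain at most $q^{s-2}$ choices for the others.
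\end{proof}

For $d=1$, the exact number of arcs on three given lines is $4(q-1)$, by Vandendriessche's count of projective triads \cite[Corollary 4.4]{V11}. So the first bound has the right order of magnitude in $q$.

\subsection{The existence problem}

We need a standard consequence of the Lang--Weil theorem \cite{LW}. That theorem implies that a nonempty absolutely irreducible variety over a finite field has rational points over every sufficiently large extension.

\begin{lemma}\label{lem:LW}
Let $V$ be a locally closed subset of an affine space, defined over $\F_2$. There is a finite set $E$ of positive integers with the following two properties. If $V(\F_{2^h})\neq\emptyset$, then some element of $E$ divides $h$. If some element of $E$ divides $h$ and $h$ is large enough, then $V(\F_{2^h})\neq\emptyset$.
\end{lemma}
\begin{proof}
Since $\F_2$ is perfect, we can repeatedly remove singular loci to partition $V$ into finitely many smooth locally closed subvarieties that are irreducible over $\F_2$. So we may assume that $V$ itself is smooth and irreducible over $\F_2$. Its geometric components are then pairwise disjoint, and the Frobenius map permutes them cyclically. Let $e$ be their number.

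A point of $V(\F_{2^h})$ lies on a unique component. This component is fixed by the $h$-th power of the Frobenius map, and so $e\mid h$. Conversely, each component is absolutely irreducible and defined over $\F_{2^e}$. Hence it has points over $\F_{2^h}$ for all large multiples $h$ of $e$. We can take $E=\{e\}$.
\end{proof}

\begin{theorem}\label{th:periodic}
For every $d\geq1$, there are a finite set $E_d$ of positive integers and an integer $h_0(d)\geq d+2$ such that the following hold.
\begin{itemize}
\item[(1)] If $h\geq d+2$ and $\PG(2,2^h)$ contains a KM-arc of type $2^{h-d}$, then some element of $E_d$ divides $h$.
\item[(2)] If $h\geq h_0(d)$ and some element of $E_d$ divides $h$, then $\PG(2,2^h)$ contains a KM-arc of type $2^{h-d}$.
\end{itemize}
\end{theorem}
\begin{proof}
By parts (1) and (2) of Theorem \ref{th:families}, such an arc exists if and only if $V_\Pat(\F_{2^h})\neq\emptyset$ for some $d$-pattern $\Pat$. Apply Lemma \ref{lem:LW} to each of the finitely many sets $V_\Pat$, and let $E_d$ be the union of the resulting sets $E$.
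\end{proof}

Distinguishing whether or not $1\in E_d$, we obtain the following dichotomy.

\begin{corollary}\label{cor:dichotomy}
For every $d\geq1$, exactly one of the following holds.
\begin{itemize}
\item[(A)] KM-arcs of type $2^{h-d}$ exist in $\PG(2,2^h)$ for all sufficiently large $h$.
\item[(B)] There is a finite set of primes such that, for $h\geq d+2$, no KM-arc of type $2^{h-d}$ exists in $\PG(2,2^h)$ unless one of these primes divides $h$.
\end{itemize}
In particular, if such arcs exist for infinitely many prime values of $h$, then they exist for all large $h$.
\end{corollary}

\section{Conclusion and open problems}

In this paper, we have studied the KM-arcs of type $q/2^d$ for fixed $d$, without assuming that they come from a club or admit a transitive group of elations. A bound on a spectral norm showed that all of them have many elations. This allowed us to parametrize them by finitely many varieties over $\F_2$, to show that their $t$-secants determine them up to boundedly many classes, and to prove that their existence depends, for large $h$, only on finitely many divisibility conditions. When $h$ has no small prime divisors, we showed that every $t$-secant carries a club. We also characterized the arcs of G\'acs and Weiner.

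Our constants $n(d)$, $C(d)$ and $p(d)$ are very large, and we have not tried to optimize them. Two problems seem to us the most interesting.
\begin{itemize}
\item By \cite{V11,DV16,DV19}, alternative (A) of Corollary \ref{cor:dichotomy} holds for $d\leq3$. We were not able to decide which alternative holds for any $d\geq4$. A proof of (B) for a single value of $d$ would show that KM-arcs do not exist for all admissible $q$ and $t$. By Theorem \ref{th:linear}, it is enough for this purpose to consider arcs whose $t$-secants all carry clubs.
\item Apart from Theorem \ref{th:descent}, our results give information only when $h$ is large in terms of $d$. They say nothing about arcs of small type, such as those associated with the $2$-clubs discussed in \cite{MSZ}. It would be interesting to know whether the conclusion of Theorem \ref{th:linear} holds for every type when $h$ is prime.
\end{itemize}

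\end{document}
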